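\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}

\title{Free transmission problems with small jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Amaral and Teixeira that minimizers
of a free transmission problem are of class $C^{0,\alpha}$, for any prescribed
$\alpha<1$, once the two media are close enough in $L^2$. The proof uses one
harmonic competitor and Morrey's growth theorem, and it makes no reference to
the free boundary. A refinement shows that the required closeness does not
depend on $\alpha$.
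\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When a body melts in a surrounding fluid, the way heat is conducted at a point
depends on the sign of the temperature there. The coefficients of the
stationary equation thus jump across an interface that is itself unknown.
Amaral and Teixeira \cite{AT} introduced a variational model for such free
transmission problems. Their main regularity theorem says that the H\"older
exponent of a minimizer tends to $1$ as the jump between the media tends to
$0$. The purpose of this note is to prove that theorem by elementary means.

\medskip

We first describe the setting. Let $\Omega\subset\R^n$, $n\ge2$, be bounded
and open, and let $A_\pm$ be measurable fields of symmetric matrices with
\[
 \lambda|\xi|^2\le\langle A_\pm(x)\xi,\xi\rangle\le\Lambda|\xi|^2,
 \qquad 0<\lambda\le\Lambda .
\]
Let $Q_\pm\in L^\infty(\Omega)$, and let $f_\pm\in L^q(\Omega)$ with $q>n/2$.
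We put $A(x,s)=A_+(x)$ if $s>0$ and $A(x,s)=A_-(x)$ if $s\le0$, and we define
$Q(x,s)$ and $f(x,s)$ in the same way. The energy is
\[
 \mathcal F(v;V)=\int_V\Big\{\frac12\langle A(x,v)\nabla v,\nabla v\rangle
 +Q(x,v)+f(x,v)\,v\Big\}\,dx .
\]
A function $u\in H^1(\Omega)$ is a \emph{local minimizer} if
$\mathcal F(u;V)\le\mathcal F(v;V)$ for every open $V\Subset\Omega$ and every
$v\in u+H^1_0(V)$. This includes minimizers with prescribed boundary values.
In \cite{AT}, the functions $Q_\pm$ are positive multiples of one continuous
weight, so they are bounded after $\Omega$ is slightly shrunk.

Whenever an exponent $\alpha\in(0,1)$ is given, we take
\begin{equation}\label{eq:K}
 q=\frac{n}{2-\alpha},\qquad
 K=\|Q_+-Q_-\|_{L^\infty(\Omega)}^{1/2}
   +\|f_+\|_{L^q(\Omega)}+\|f_-\|_{L^q(\Omega)} .
\end{equation}
Since $n/2<q<n$, sources in $L^n$ are admissible for every $\alpha$. Matrices
are measured in the operator norm.

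\medskip

The theorem in question, \cite[Theorem 7.1]{AT}, assumes that $A_\pm$ have a
given modulus of continuity. It asserts that minimizers are locally
$C^{0,\alpha}$ in $\Omega'\Subset\Omega$ if $\|A_+-A_-\|_{L^2(\Omega')}$ is
below a threshold that depends on $\alpha$. The original proof starts from an
$L^\infty$ bound and a H\"older estimate based on the De Giorgi--Nash--Moser
theorem. A first compactness argument imports the Lipschitz estimate of Alt,
Caffarelli and Friedman \cite{ACF}, and hence their monotonicity formula, to
treat the case $A_+=A_-$. A second compactness argument allows a small jump.
Both yield growth estimates at free boundary points only, which are then
joined to interior estimates by Harnack's inequality. Shrivastava \cite{S}
follows this scheme for $p$-energies with scalar coefficients. Moreira and
Shrivastava \cite{MS}, again by compactness, obtain every exponent below $1$
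for continuous scalar coefficients with a jump of any size.

\medskip

None of these steps is needed. On a small ball, both $A_+$ and $A_-$ are
uniformly close to one constant matrix, which we may take to be the identity.
The leading part of the energy of \emph{any} function is then close to its
Dirichlet integral, wherever that function changes sign. One comparison with
a harmonic function therefore controls the energy on the half ball. We do this
in Section \ref{sec:const} and deduce the theorem, Theorem \ref{thm:main}, in
Section \ref{sec:small}. These two sections contain the whole proof. The
threshold is explicit, and the estimate holds on all of $\Omega'$.

The technique is classical, and our point is that it suffices here. Comparison
with frozen coefficients goes back to Morrey and Campanato, and was developed
for non-differentiable functionals by Giaquinta and Giusti \cite{GG}. The
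dyadic recursion we use is that of David and Toro \cite[Section 2]{DT}, and it
is combined with a linear change of variables in \cite{DEST}. In those two
papers the multiplicative error vanishes with the radius, while here it is
small but fixed. Harmonic replacement for quasi-minimizers also appears in
\cite[Appendix B]{AF}. A replacement is used in \cite[Section 3]{AT} too, but
for the discontinuous matrix $A(x,u(x))$, which limits the exponent to that of
De Giorgi.

\medskip

Section \ref{sec:fixed} is a supplement. There we show that a single threshold
serves for all $\alpha<1$, Theorem \ref{thm:fixed}. The device of multiplying
the two phases by different constants is taken from \cite{MS}. We let these
constants depend on a direction, so that linear functions can be subtracted at
the cost of a null Lagrangian. We have not found this result in the
literature. In the plane, Lipschitz estimates for anisotropic two-phase
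problems are due to Caffarelli, De Silva and Savin \cite{CDS}.

\section{H\"older estimates in nearly constant media}\label{sec:const}

For concentric balls $B_r$ we write
\[
 \|F\|_r=\Big(\fint_{B_r}|F|^2\,dx\Big)^{1/2},
 \qquad\text{so that}\qquad \|F\|_{r/2}\le2^{n/2}\|F\|_r .
\]
The harmonic replacement of $w\in H^1(B_r)$ is the harmonic function
$h\in w+H_0^1(B_r)$. Since $\nabla h$ is orthogonal to $\nabla(w-h)$, and
$|\nabla h|^2$ is subharmonic,
\begin{equation}\label{eq:harm}
 \|\nabla w\|_r^2=\|\nabla h\|_r^2+\|\nabla(w-h)\|_r^2,
 \qquad \|\nabla h\|_{r/2}\le\|\nabla h\|_r .
\end{equation}
Besides this and the Sobolev inequality, we need only the following textbook
result, \cite[Theorem 7.19]{GT}.

\begin{theorem}[Morrey]\label{thm:morrey}
Let $B$ be a ball, $w\in H^1(B)$ and $0<\alpha<1$. If
$\fint_{B_r(x)}|\nabla w|\le Hr^{\alpha-1}$ for all balls $B_r(x)\subset B$,
then $w$ has a continuous representative, and
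$\osc_{B_r(x)}w\le C(n,\alpha)Hr^\alpha$ for all such balls.
\end{theorem}

In the next theorem the coefficients need not be continuous.

\begin{theorem}[Nearly constant media]\label{thm:const}
Let $0<\alpha<1$, let $q$ and $K$ be as in \eqref{eq:K}, and suppose that
\[
 |A_\pm-I|\le\delta:=2^{-n-3}(1-\alpha)^2\quad\text{a.e. in }\Omega .
\]
If $u$ is a local minimizer and $\Omega'\Subset\Omega$, then
\begin{equation}\label{eq:est}
 \|u\|_{C^{0,\alpha}(\Omega')}\le C\big(\|u\|_{H^1(\Omega)}+K\big),
\end{equation}
where $C$ depends only on $n$, $\alpha$ and a positive lower bound $d$ for
$\dist(\Omega',\partial\Omega)$.
\end{theorem}

\begin{proof}
Take a ball $B_r\Subset\Omega$ with $r\le1$. The map $s\mapsto f(x,s)s$ is
Lipschitz with constant $g(x)=|f_+(x)|+|f_-(x)|$. Hence minimality gives, for
every $v\in u+H_0^1(B_r)$,
\begin{equation}\label{eq:min}
 \fint_{B_r}\big\{\langle A(x,u)\nabla u,\nabla u\rangle
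 -\langle A(x,v)\nabla v,\nabla v\rangle\big\}
 \le 2K^2+2\fint_{B_r}g\,|u-v| .
\end{equation}
As $q>n/2$, the H\"older and Sobolev inequalities give, for
$\varphi\in H_0^1(B_r)$,
\begin{equation}\label{eq:sob}
 \fint_{B_r}g\,|\varphi|
 \le CKr^{-n/q}\cdot r\|\nabla\varphi\|_r=CKr^{\alpha-1}\|\nabla\varphi\|_r .
\end{equation}

Let $h$ be the harmonic replacement of $u$ in $B_r$, and let
$Y=\|\nabla(u-h)\|_r$. By \eqref{eq:harm}, the left side of \eqref{eq:min}
with $v=h$ is at least
\[
 (1-\delta)\|\nabla u\|_r^2-(1+\delta)\|\nabla h\|_r^2
 \ge Y^2-2\delta\|\nabla u\|_r^2 .
\]
Thus $Y^2\le2\delta\|\nabla u\|_r^2+2K^2+CKr^{\alpha-1}Y$. Solving this
quadratic inequality and using $r\le1$, we get
$Y\le\sqrt{2\delta}\,\|\nabla u\|_r+CKr^{\alpha-1}$. By \eqref{eq:harm} again
and the choice of $\delta$,
\begin{equation}\label{eq:step}
 \|\nabla u\|_{r/2}\le\|\nabla h\|_{r/2}+2^{n/2}Y
 \le\Big(1+\frac{1-\alpha}2\Big)\|\nabla u\|_r+CKr^{\alpha-1}.
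\end{equation}
Since $2^t>1+t/2$ for $t>0$, the quantity $M(r)=r^{1-\alpha}\|\nabla u\|_r$
satisfies
\[
 M(r/2)\le\theta M(r)+CK,\qquad
 \theta=2^{\alpha-1}\Big(1+\frac{1-\alpha}2\Big)<1 .
\]

Let $R=\min\{1,d/3\}$, and let the center of the balls be any point within
distance $R$ of $\Omega'$. By induction, $M(2^{-k}R)\le M(R)+CK/(1-\theta)$
for all $k\ge0$. Comparing each radius with the next larger dyadic one, we
find
\[
 \|\nabla u\|_r\le CHr^{\alpha-1}\quad\text{for }0<r\le R,
 \qquad H=\|u\|_{H^1(\Omega)}+K .
\]
For $x_0\in\Omega'$, Theorem \ref{thm:morrey} in $B_R(x_0)$ now gives
$\osc_{B_r(x_0)}u\le CHr^\alpha$ for $r\le R$. In particular
$|u(x_0)|\le\osc_{B_R(x_0)}u+\fint_{B_R(x_0)}|u|\le CH$. These two bounds
prove \eqref{eq:est}.
\end{proof}

\section{Small jumps and asymptotic regularity}\label{sec:small}

From now on we assume that
\begin{equation}\label{eq:mod}
 |A_\pm(x)-A_\pm(y)|\le\omega(|x-y|)\qquad\text{for }x,y\in\Omega,
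\end{equation}
where $\omega$ is nondecreasing and $\omega(t)\to0$ as $t\to0$.

\begin{theorem}[Amaral--Teixeira]\label{thm:main}
Let $0<\alpha<1$ and let $\Omega'\Subset\Omega$ be open. There is
$\epsilon>0$, depending only on $n$, $\lambda$, $\omega$, $\Omega$, $\Omega'$
and $\alpha$, with the following property. If \eqref{eq:mod} holds,
$f_\pm\in L^{n/(2-\alpha)}(\Omega)$ and
\[
 \|A_+-A_-\|_{L^2(\Omega')}\le\epsilon ,
\]
then every local minimizer $u$ belongs to $C^{0,\alpha}(\Omega')$. Moreover,
\eqref{eq:est} holds with $C=C(n,\lambda,\Lambda,\omega,\Omega,\Omega',\alpha)$.
\end{theorem}

\begin{proof}
Let $\delta$ be as in Theorem \ref{thm:const}. Choose $\rho>0$ with
$4\rho<\dist(\Omega',\partial\Omega)$ and $\omega(4\rho)\le\lambda\delta/2$.
Cover $\Omega'$ by finitely many balls $B_\rho(z_i)$ with $z_i\in\Omega'$,
and set
\[
 \epsilon=\frac{\lambda\delta}{2}\,\min_i|\Omega'\cap B_\rho(z_i)|^{1/2}>0 .
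\]
Fix $i$. By the $L^2$ bound, there is a point $y_i\in\Omega'\cap B_\rho(z_i)$
at which $|A_+-A_-|\le\lambda\delta/2$. With $P=A_-(y_i)$, it follows from
\eqref{eq:mod} that
\[
 |A_\pm-P|\le\lambda\delta\quad\text{in }B_{3\rho}(z_i).
\]
The function $\tilde u(y)=u(P^{1/2}y)$ is a local minimizer in
$P^{-1/2}B_{3\rho}(z_i)$ for the data $Q_\pm(P^{1/2}y)$, $f_\pm(P^{1/2}y)$ and
\[
 \tilde A_\pm(y)=P^{-1/2}A_\pm(P^{1/2}y)P^{-1/2},
 \qquad\text{and}\qquad |\tilde A_\pm-I|\le\delta .
\]
Apply Theorem \ref{thm:const} on $P^{-1/2}B_{2\rho}(z_i)$, with
$d=\rho/\sqrt\Lambda$, and change variables back. This gives
$\|u\|_{C^{0,\alpha}(B_{2\rho}(z_i))}\le C(\|u\|_{H^1(\Omega)}+K)$. Any two
points of $\Omega'$ at distance less than $\rho$ lie in a common ball
$B_{2\rho}(z_i)$, and for the other pairs the bound on $|u|$ suffices.
\end{proof}

\begin{remark}
If $u$ minimizes $\mathcal F(\,\cdot\,;\Omega)$ in $\phi+H_0^1(\Omega)$, the
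estimate depends on the data alone. Indeed, comparison with $\phi$ gives
\[
 \frac\lambda2\|\nabla u\|_{L^2}^2\le\frac\Lambda2\|\nabla\phi\|_{L^2}^2
 +K^2|\Omega|+CK\|\nabla(u-\phi)\|_{L^2},
\]
so $\|u\|_{H^1(\Omega)}\le C(\|\phi\|_{H^1(\Omega)}+K)$ by Poincar\'e's
inequality.
\end{remark}

\begin{remark}
The statement of \cite[Theorem 7.1]{AT} does not repeat a hypothesis on the
sources, but its proof uses $f_\pm\in L^n$, through \cite[Corollary 6.4]{AT}.
Our hypothesis is weaker, and its exponent cannot be lowered. To see this, let
$n/2<s<n/(2-\alpha)$ and pick $\sigma\in(2-n/s,\alpha)$. In $B_1(0)$ take
$A_\pm=I$, constants $0<Q_-<Q_+$, and
\[
 u=-1-|x|^\sigma,\qquad
 f_\pm=\Delta u=-\sigma(\sigma+n-2)|x|^{\sigma-2}\in L^s .
\]
Then $u$ minimizes $\int\{\frac12|\nabla v|^2+f_\pm v\}$ for its boundary
values. Being negative, it also minimizes $\int Q(x,v)$. So $u$ minimizes
$\mathcal F$, but it is not $C^{0,\alpha}$ near the origin.
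\end{remark}

\section{Fixed jumps and almost Lipschitz estimates}\label{sec:fixed}

The loss in \eqref{eq:step} is proportional to the whole gradient. We now make
the loss caused by the jump proportional to the deviation of the gradient from
a constant, where it can be absorbed.

\begin{theorem}[A threshold independent of the exponent]\label{thm:fixed}
In Theorem \ref{thm:main}, $\epsilon$ can be chosen independently of $\alpha$.
For this $\epsilon$ and $f_\pm\in L^n(\Omega)$, local minimizers thus belong
to $C^{0,\alpha}(\Omega')$ for every $\alpha<1$.
\end{theorem}

The value $\alpha=1$ is out of reach under \eqref{eq:mod}, even for linear
equations \cite{JMV}.

In the proof of Theorem \ref{thm:main}, $\epsilon$ depends on $\alpha$ only
through $\delta$, and the change of variables replaces $\omega(t)$ by
$\lambda^{-1}\omega(\sqrt\Lambda\,t)$. It is therefore enough to prove
\eqref{eq:est}, with $C$ depending also on $\omega$, when \eqref{eq:mod} holds
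and
\[
 |A_\pm-I|\le\delta:=2^{-n-9}\quad\text{in }\Omega .
\]
We assume this for the rest of the section, and we fix the center $x_0$ of the
balls $B_r$. For $p\in\R^n$ define
\[
 a_\pm(p)=\frac{\langle A_\pm(x_0)p,p\rangle^{1/2}}{|p|},\qquad
 T_p(s)=a_+(p)s^+-a_-(p)s^-,\qquad
 G_\pm=\frac{A_\pm(x_0)}{a_\pm(p)^2},
\]
where $a_\pm(0)=1$ and $s^\pm=\max\{\pm s,0\}$. Let $G(s)=G_+$ for $s>0$ and
$G(s)=G_-$ for $s\le0$. Since $|a_\pm^2-1|\le\delta$, we have
$|a_\pm-1|\le\delta$ and $|G_\pm-I|\le4\delta$. The normalization is chosen so
that $\langle G_\pm p,p\rangle=|p|^2$ in both phases.

\begin{lemma}\label{lem:null}
Let $v\in H^1(B_r)$ and $z=T_p(v)$. For fixed $p$, the difference
\[
 \int_{B_r}\langle A(x_0,v)\nabla v,\nabla v\rangle
 -\int_{B_r}\langle G(z)(\nabla z-p),\nabla z-p\rangle
\]
depends only on the trace of $v$ on $\partial B_r$.
\end{lemma}

\begin{proof}
The functions $z$ and $v$ have the same sign, so the first integrand equals
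$\langle G(z)\nabla z,\nabla z\rangle$. The difference of the integrands is
therefore
\[
 2\langle G(z)p,\nabla z\rangle-|p|^2
 =2\operatorname{div}\big(z^+G_+p-z^-G_-p\big)-|p|^2 .
\]
The divergence theorem gives the claim.
\end{proof}

For a local minimizer $u$, set
\[
 X(p,r)=\|\nabla T_p(u)-p\|_r,\qquad
 N(r)=\inf_{p\in\R^n}\big\{|p|+4X(p,r)\big\}.
\]
The bound $a_\pm\ge1/2$ and the choice $p=0$ show that
\begin{equation}\label{eq:equiv}
 \tfrac12\|\nabla u\|_r\le N(r)\le4\|\nabla u\|_r .
\end{equation}

\begin{lemma}\label{lem:N}
If $B_r\Subset\Omega$ and $r\le1$, then, with $C=C(n,\alpha)$,
\[
 N(r/2)\le\big(1+C\sqrt{\omega(r)}\big)N(r)+CKr^{\alpha-1}.
\]
\end{lemma}

\begin{proof}
Fix $p$, and write $w=T_p(u)$ and $X=X(p,r)$. Let $h$ be the harmonic
replacement of $w$ in $B_r$, and let $Y=\|\nabla(w-h)\|_r$. By
\eqref{eq:harm}, applied to $w-\langle p,x\rangle$, we have
$\|\nabla h-p\|_r^2=X^2-Y^2$.

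The map $T_p^{-1}$ is $2$-Lipschitz. Hence $v=T_p^{-1}(h)$ lies in
$u+H_0^1(B_r)$, we have $|u-v|\le2|w-h|$, and both $\|\nabla u\|_r$ and
$\|\nabla v\|_r$ are at most $2(|p|+X)$. Freezing the coefficients at $x_0$
thus changes the left side of \eqref{eq:min} by at most $8\omega(r)(|p|+X)^2$.
By Lemma \ref{lem:null}, the frozen left side is at least
\[
 (1-4\delta)X^2-(1+4\delta)(X^2-Y^2)\ge Y^2-8\delta X^2 .
\]
Using \eqref{eq:sob} with $\varphi=w-h$ and solving for $Y$, we obtain
\begin{equation}\label{eq:Y}
 Y\le\sqrt{8\delta}\,X+E,\qquad
 E=C\sqrt{\omega(r)}\,(|p|+X)+CKr^{\alpha-1}.
\end{equation}

Next let $p'=\nabla h(x_0)=\fint_{B_r}\nabla h$. The components of
$\nabla h-p'$ are harmonic and vanish at $x_0$. They are therefore sums of
homogeneous harmonic polynomials in $x-x_0$ of degree at least one, and
different degrees are orthogonal on each ball. Consequently
\begin{equation}\label{eq:slope}
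 |p'-p|\le X,\qquad
 \|\nabla h-p'\|_{r/2}\le\tfrac12\|\nabla h-p'\|_r
 \le\tfrac12\|\nabla h-p\|_r\le\tfrac12X .
\end{equation}

It remains to pass from $T_p$ to $T_{p'}$. Let
$m=\max_\pm|a_\pm(p')-a_\pm(p)|$, so that $m\le2\delta$. We claim that
$m|p|\le4\delta|p-p'|$. This is clear if $p$ or $p'$ is zero. Otherwise put
$e=p/|p|$ and $e'=p'/|p'|$. The claim then follows from
$a_\pm(p)+a_\pm(p')\ge1$ and
\[
 |a_\pm(p)^2-a_\pm(p')^2|
 =\big|\langle(A_\pm(x_0)-I)(e-e'),e+e'\rangle\big|
 \le2\delta|e-e'|\le4\delta\frac{|p-p'|}{|p|}.
\]
Since $|\nabla T_{p'}(u)-\nabla w|\le2m|\nabla w|$, we deduce that
\begin{equation}\label{eq:change}
 \|\nabla T_{p'}(u)-\nabla w\|_r\le2m(|p|+X)\le12\delta X .
\end{equation}

Our choice of $\delta$ gives $2^{n/2}(12\delta+\sqrt{8\delta})\le1/4$. So
\eqref{eq:Y}, \eqref{eq:slope} and \eqref{eq:change} yield
\[
 X(p',r/2)\le2^{n/2}(12\delta X+Y)+\tfrac12X\le\tfrac34X+2^{n/2}E .
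\]
Hence $N(r/2)\le|p'|+4X(p',r/2)\le|p|+4X+2^{n/2+2}E$. Taking the infimum over
$p$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Given $\alpha$, choose $R\le\min\{1,d/3\}$ so small that
$C\sqrt{\omega(R)}\le(1-\alpha)/2$, with $C$ as in Lemma \ref{lem:N}. For
$r\le R$, the recursion \eqref{eq:step} then holds with $N(r)$ in place of
$\|\nabla u\|_r$. The same induction bounds $r^{1-\alpha}N(r)$ at the radii
$2^{-k}R$. By \eqref{eq:equiv}, the proof of \eqref{eq:est} ends as in
Theorem \ref{thm:const}.
\end{proof}

\end{document}
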